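\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\SA}{\mathtt{SA}}
\newcommand{\LCP}{\mathtt{LCP}}
\newcommand{\PLCP}{\mathtt{PLCP}}
\newcommand{\BWT}{\mathtt{BWT}}
\newcommand{\str}{\mathtt{str}}
\newcommand{\lca}{\mathtt{lca}}
\newcommand{\slink}{\mathtt{slink}}

\begin{document}
\title{Compressed text indices in linear time and compact space
by blockwise suffix sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Belazzougui's theorem that the compressed suffix array
and the compressed suffix tree of a string of length $n$ over an integer
alphabet of size $\sigma\leq n$ can be built in $O(n)$ randomized time within
$O(n\log\sigma)$ bits. We show that, within this space, the suffix array itself
can be written out from left to right in deterministic $O(n)$ time. The
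suffixes are divided into $O(\log_\sigma n)$ groups by their first few
characters, and each group is sorted with one call to an ordinary suffix sorter
on a string of length $O(n/\log_\sigma n)$. The Burrows-Wheeler transform, the
compressed suffix array and the components of the compressed suffix tree are
then read off in a constant number of passes. Randomization enters only through
standard search structures added at the end.
\end{abstract}

\section{Introduction}
The suffix tree~\cite{Wei73} and the suffix array~\cite{MM93} underlie a large
part of string processing. For a text of length $n$ over an alphabet of size
$\sigma$ they take $\Theta(n\log n)$ bits, although the text takes only
$n\log\sigma$. The compressed suffix array (\textsc{CSA})~\cite{GV05}, the
FM-index~\cite{FM05} and the compressed suffix tree (\textsc{CST})~\cite{Sa07}
bring the space down to $O(n\log\sigma)$ bits. To benefit from this, one must
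also be able to build them in that space.

With $O(n\log\sigma)$ bits, Hon, Sadakane and Sung~\cite{HSS09} built the
\textsc{CSA} in time $O(n\log\log\sigma)$ and the \textsc{CST} in time
$O(n\log^\epsilon n)$. Okanohara and Sadakane~\cite{OS09} reached linear time
for the \textsc{CSA} with $O(n\log\sigma\log\log n)$ bits.
Belazzougui~\cite{Be14} proved that $O(n)$ randomized time and $O(n\log\sigma)$
bits suffice for both indices, and that the Burrows-Wheeler transform
(\textsc{bwt}) needs no randomization; see also the journal
version~\cite{BCKM20}. Munro, Navarro and Nekrich~\cite{MNN17} then built the
\textsc{CSA} and the components of the \textsc{CST} deterministically. Kempa and
Kociumaka~\cite{KK19,KK23,KK26} obtained sublinear time for packed texts over
small alphabets.

This paper gives a simpler proof of Belazzougui's theorem, for all
$\sigma\leq n$. The sorting algorithm uses arrays, a linked list and a standard
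linear time suffix sorter, and no succinct data structure. The proof also
yields the deterministic construction of the \textsc{CSA} and of the
\textsc{CST} components. The resulting tree supports Weiner links and the child
operation in constant time.

\section{Organization and overview of the techniques}
The construction of~\cite{Be14,BCKM20} merges \textsc{bwt}s in $O(\log\log n)$
rounds, each of which traverses a suffix-link tree with the help of partial rank
and range reporting structures. It then builds a bidirectional index to get the
longest common prefixes. The construction of~\cite{MNN17} inserts suffixes into
a dynamic sequence that supports batches of rank queries. For the longest common
prefixes it needs the \textsc{bwt}s and tree topologies of both the text and its
reverse. The algorithms of~\cite{KK19,KK23} first compute a string synchronizing
set, a sample of positions that is both sparse and consistent over the whole
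text. We use none of these tools.

Let $k=\Theta(\log_\sigma n)$, so that we have room for $O(n/k)$ words. We cut
the suffix array into $O(k)$ blocks and produce them one after the other, as in
K\"arkk\"ainen's blockwise suffix sorting~\cite{Ka07}. Each block must then be
found and sorted in $O(n/k)$ time, plus constant time per suffix. The point of
the proof is that \emph{a block defined by the first $k$ characters of its
suffixes is already a consistent sample}. Hence it can be sorted on its own, by
parsing the text at its positions. A block can be too large only if it is the
set of occurrences of one periodic string. In that case we sort the last
occurrence of each run and deduce the order of the others.

Sorting a consistent sample through a reduced string is a known technique. The
argument we use for it is that of Kempa and Kociumaka~\cite[Section~4.1]{KK19},
and parsing at a set of trigger strings is the basis of prefix-free
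parsing~\cite{BGKLMM19}. Both works choose one sample that serves all the
suffixes. With synchronizing sets one can also sort arbitrary sparse sets of
suffixes~\cite{KK25}. What we add is to let each block be its own sample, so that
no sample has to be designed. The division of periodic suffixes into two types
follows~\cite{KA05,KK19}. The later steps adapt known methods, which are credited
where they are used.

Section~\ref{sec:prelim} fixes the notation and states the results we cite.
Section~\ref{sec:enum} enumerates the suffix array and the longest common
prefixes, and is the core of the paper. Section~\ref{sec:build} builds the
indices and states the main theorems, and section~\ref{sec:app} gives some
applications. The appendices add the remaining query operations.

\section{Background and preliminaries}
\label{sec:prelim}
We work in the word RAM with words of $\Theta(\log n)$ bits. Logarithms are
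binary, $\epsilon\in(0,1)$ is any constant, and $T[i..j)$ stands for
$T[i]\cdots T[j-1]$. The text is $T[0..n)$. Its last character is a sentinel $0$
and the others lie in $[1..\sigma)$. After rounding up, $\sigma=O(n)$ is a power
of two. We let $T[i]=0$ for $i\geq n$. Note that a string which contains a $0$
occurs at no more than one position $i<n$, since its first $0$ must fall on
position $n-1$. We set
\[
k=\max\bigl(1,\lfloor(\log_\sigma n)/6\rfloor\bigr).
\]
Then $O(n/k)$ words are $O(n\log\sigma)$ bits, and $\sigma^{3k}\leq\sqrt n$
whenever $k\geq 2$. We first pack the text, in $O(n)$ time. Any $O(k)$
consecutive characters can then be read in constant time as a number in base
$\sigma$, and strings of equal length compare as their numbers do.

\subsection{Text indexes}
Let $T_i=T[i..n)$. To \emph{sort} a set of positions means to order them by
their suffixes. The suffix array $\SA[0..n)$ lists all positions in sorted
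order, and $\BWT[r]=T[(\SA[r]-1)\bmod n]$. For $r\geq1$, $\LCP[r]$ is the length
of the longest common prefix of $T_{\SA[r-1]}$ and $T_{\SA[r]}$, and
$\LCP[0]=0$. The permuted lcp array is given by $\PLCP[\SA[r]]=\LCP[r]$. To
\emph{enumerate} an array means to output its entries in order, without having to
store them.

The suffix tree is the compacted trie of the suffixes. It has fewer than $2n$
nodes, and its leaf $r$ represents $T_{\SA[r]}$. A node $v$ spells a string
$\str(v)$, whose length is its \emph{string depth}. A node counts as its own
ancestor. The suffix link $\slink(v)$ is the node that spells $\str(v)$ without
its first character. If $c\neq0$ and $c\,\str(v)$ occurs in $T$, the
\emph{Weiner link} $(v,c)$ leads to the highest node whose string starts with
$c\,\str(v)$.

We use the following result: the suffix array of a string of length $m$ over an
integer alphabet of size $O(m)$ can be built in deterministic $O(m)$ time using
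$O(m)$ \emph{words}~\cite{KSB06}.

\subsection{Succinct data structures}
These tools are not needed until section~\ref{sec:build}.

\paragraph{Bitvectors.}
A bitvector of length $m$ can be given constant time rank and select in $O(m)$
time and bits~\cite{Cl96}.

\paragraph{Increasing sequences.}
The Elias-Fano code~\cite{El74} of $0\leq y_0<\cdots<y_{m-1}<m2^b$ keeps the $b$
low bits of each $y_r$ in an array, and sets bit $r+\lfloor y_r/2^b\rfloor$ of a
bitvector of length $2m$. It takes $O(m(b+1))$ bits and returns $y_r$ with one
select. The pairs $(r,y_r)$ can be written in any order.

\paragraph{Trees.}
From the balanced parentheses of an ordered tree with $m$ nodes one can build, in
$O(m)$ time and bits, a structure that supports the following \emph{navigation}
operations in constant time~\cite{NS14}: parent, $i$th child, next sibling,
depth, height, level ancestor, $\lca$, leftmost and rightmost leaf, and
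conversion between nodes and their preorder or leaf numbers.

\paragraph{Search structures.}
Given $t$ sorted keys of $b=O(\log n)$ bits, one can build in $O(t)$ expected
time a structure of $O(t)$ cells of $O(b)$ bits that tests membership and returns
the rank of a key in constant time~\cite{FKS84}, and ranks an arbitrary value in
$O(\log b)$ time~\cite{Wi83}. A tree with $m$ nodes, whose weights are integers
below $m^{O(1)}$ that increase away from the root, can be preprocessed in $O(m)$
expected time and $O(m)$ words for \emph{weighted ancestor} queries~\cite{FM96}.
Such a query finds the highest ancestor of a given node with weight at least $d$,
in $O(\log\log m)$ time. These two results are our only use of randomness. All
query times are worst case.

\subsection{Compressed text indexes}
A \textsc{CSA} returns any entry of $\SA$ or $\SA^{-1}$ in $O(\log^\epsilon n)$
time, and $\Psi(r)=\SA^{-1}[(\SA[r]+1)\bmod n]$ and $T[\SA[r]]$ in constant time.
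An FM-index consists of $\BWT$ with rank support, the cumulative character
counts, and the values of $\SA$ that are multiples of a sampling rate
$\Omega(k)$. A \textsc{CST} consists of a \textsc{CSA}, the array $\PLCP$ and the
topology of the suffix tree. Besides navigation, it supports suffix links, Weiner
links, string depth, the child of a node by a given character, and the
\emph{string level ancestor}, which is the highest ancestor of a node with string
depth at least a given $d$.

\section{Suffix enumeration in linear time and compact space}
\label{sec:enum}
If $k=1$, the whole suffix array fits in our space and we build it directly. In
sections~\ref{sec:walk} to~\ref{sec:blocks} we therefore assume $k\geq2$.

\subsection{Sorting the occurrences of a set of short strings}
\label{sec:walk}
Let $E$ be a set of strings of length $2k$ with a constant time membership test,
and let $P=\{i<n: T[i..i+2k)\in E\}$. We find and sort $P$ by walking through
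the text.

For a string $Y$ of length $3k$, let $\delta(Y)$ be the smallest $d\in[1..k]$
such that $Y[d..d+2k)\in E$, or $k$ if there is none. We tabulate $\delta$ in
$O(k\sqrt n)=O(n/k)$ time. Starting from $x_0=0$, we compute
\[
R[j]=T[x_j..x_j+3k),\qquad x_{j+1}=x_j+\delta(R[j]),
\]
until we reach some $x_m\geq n$. The walk never jumps over a position of $P$.
Every step but the last either lands in $P$ or has length $k$, so
$n/k\leq m\leq n/k+|P|+1$. We regard $R[0..m)$ as a string over an alphabet of
size $\sigma^{3k}\leq m$ and build its suffix array, in $O(m)$ time and words.

We claim that the suffixes of $R$ at $a\neq b$ compare as $T_{x_a}$ and $T_{x_b}$
do. The last symbol of $R$ covers the sentinel and so occurs only once. Hence
there is a smallest $h$ with $R[a+h]\neq R[b+h]$. Equal symbols give steps of
equal length over equal characters, so $T[x_a..x_{a+h})=T[x_b..x_{b+h})$. These
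two strings are followed in the text by $R[a+h]$ and $R[b+h]$, which therefore
decide both comparisons. This proves the claim. The suffix array of $R$ thus
sorts all the visited positions, and we keep those that belong to $P$.

\begin{lemma}
\label{lem:walk}
Given a set $E$ of strings of length $2k$ with a constant time membership test,
we can find and sort the set $P$ of their occurrences in $O(n/k+|P|)$ time and
words.
\end{lemma}

\subsection{Sorting the occurrences of a frequent string}
Let $X$ be a string of length $k$ that contains no $0$ and has $\mathtt{occ}$
occurrences. There may be too many of them to store. Let $p\leq k$ be the
smallest period of $X$ and let $U=X[0..p)$, so that $X$ is a prefix of $UX$. Call
an occurrence $t$ of $X$ \emph{final} if $UX$ does not occur at $t$, that is, if
$X$ does not occur at $t+p$.

Final occurrences are more than $k/2$ apart. Indeed, let $X$ occur at $t$ and at
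$t+d$, with $0<d\leq k/2$. Then $d$ is a period of $X$, so $p\leq d$. The two
occurrences overlap in $k-d\geq p$ characters, so their union has period $p$.
The union has length at least $k+p$, so $X$ occurs at $t+p$ and $t$ is not final.

There are thus $O(n/k)$ final occurrences. We sort them with
Lemma~\ref{lem:walk}, taking for $E$ the strings that start with $X$ but not with
$UX$. Call a final occurrence $t$ \emph{low} if $T[t..t+p+k)<UX$, and
\emph{high} otherwise.

For $e\geq0$, let $B_e$ be the set of occurrences of $U^eX$, and let $L_e$ be the
sorted list of the final occurrences that are immediately preceded by $U^e$.
Since $U^eX$ is a prefix of $U^{e+1}X$, we have $B_{e+1}\subseteq B_e$ and
\[
B_e\setminus B_{e+1}=\{t-ep: t\in L_e\}.
\]
The suffix at $t-ep$ is $U^eT_t$, so these positions are ordered as in $L_e$.
The suffixes of $B_{e+1}$ all start with $U^eUX$, so $t-ep$ comes before all of
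them if $t$ is low, and after all of them if $t$ is high. The sorted order of
$B_e$ is therefore
\[
(t-ep:\ t\in L_e\text{ low}),\quad\text{then } B_{e+1}\text{ sorted},\quad
\text{then }(t-ep:\ t\in L_e\text{ high}).
\]
We want $B_0$, and we unroll this recursion with one doubly linked list,
initially $L_0$.
\begin{enumerate}
\item For $e=0,1,\ldots$, while the list is not empty, output $t-ep$ for each low
$t$ in the list. Then unlink each $t$ for which $U$ does not occur at
$t-(e+1)p$, and push $(t,e)$ on a stack. This leaves $L_{e+1}$.
\item For the same values of $e$ in decreasing order, pop and relink the elements
pushed with $e$. This restores $L_e$, as the deletions are undone in reverse
order. Then output $t-ep$ for each high $t$ in the list.
\end{enumerate}
Each test is one comparison of packed strings, so the two phases take time
$O(\sum_e|L_e|)=O(\mathtt{occ})$. Each final occurrence is pushed once.
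Exchanging low with high and reading the list backwards gives the decreasing
order.

\begin{lemma}
\label{lem:frequent}
Given a string of length $k$ that contains no $0$, we can enumerate its
$\mathtt{occ}$ occurrences in sorted order, or in the reverse order, in
$O(n/k+\mathtt{occ})$ time using $O(n/k)$ words.
\end{lemma}

\subsection{Enumerating the suffix array}
\label{sec:blocks}
Call $T[i..i+k)$ the \emph{head} of the suffix $T_i$. In one scan we count the
suffixes with each head, using $\sigma^k\leq\sqrt n$ counters. Let
$q=\lceil n/k\rceil$. From the prefix sums of the counters we find the heads of
the suffixes of ranks $0,q,2q,\ldots$, which we call \emph{pivots}. There are at
most $k$ pivots. The suffixes whose head is a given pivot form a block of $\SA$,
and so do those whose heads lie in a maximal interval of strings free of pivots.
This gives at most $2k+1$ blocks, which we process in order.

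A block of the second kind contains no rank divisible by $q$, so it has fewer
than $q$ suffixes. We sort it with Lemma~\ref{lem:walk}, taking for $E$ the
strings whose first $k$ characters lie in the interval. We do the same for a
pivot that contains a $0$, since it occurs only once. For every other pivot we
use Lemma~\ref{lem:frequent}. Each block needs $O(n/k)$ words, which the next
block reuses, and time $O(n/k)$ plus its size. The total time is $O(n)$.

\begin{lemma}
\label{lem:sa}
We can enumerate $\SA$, in either direction, in deterministic $O(n)$ time using
$O(n\log\sigma)$ bits.
\end{lemma}

\subsection{Enumerating the lcp array}
We use the sparse $\Phi$ algorithm of K\"arkk\"ainen, Manzini and
Puglisi~\cite{KMP09}. With sampling rate $k$ it compares $O(nk)$ characters, and
we compare $k$ of them at a time.

Let $f(i)=i+\PLCP[i]<n$, and put $f(i)=0$ for $i<0$ and $f(i)=n$ for $i\geq n$.
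The function $f$ is nondecreasing~\cite{KLAAP01}: if $T_j<T_i$ share
$\ell\geq1$ characters, then $T_{j+1}<T_{i+1}$ share $\ell-1$.

In a first enumeration of $\SA$ we record, for each multiple $a$ of $k$, the
suffix that precedes $T_a$. (The suffix $T_{n-1}$ has none, and $f(n-1)=n-1$.)
For $a=0,k,2k,\ldots$ we compute and store $f(a)$ by comparing $T_a$ with this
suffix, skipping the first $\max(0,f(a-k)-a)$ characters, which are known to
agree. This costs $O(1+f(a)-f(a-k))$, hence $O(n)$ in all.

In a second enumeration we compare each $T_i$ with its predecessor. With
$a=k\lfloor i/k\rfloor$, we skip the first $\max(0,f(a)-i)$ characters. At most
$f(i)-f(a)\leq f(a+k)-f(a)$ matching characters remain. We compare them $k$ at a
time, and locate the final mismatch by a table lookup on the exclusive or of the
last two pieces. Each $a$ serves at most $k$ positions, so the total time is
\[
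\sum_{a} k\cdot O\Bigl(1+\frac{f(a+k)-f(a)}{k}\Bigr)=O(n).
\]

\begin{theorem}
\label{thm:enum}
Given a string of length $n$ over an alphabet of size $\sigma\leq n$, we can
enumerate the pairs $(\SA[r],\LCP[r])$, by increasing or by decreasing $r$, in
deterministic $O(n)$ time using $O(n\log\sigma)$ bits.
\end{theorem}

\section{Index construction in linear time and compact space}
\label{sec:build}
We call one run of Theorem~\ref{thm:enum} a \emph{pass}. A single pass writes
down $\BWT$ and the sampled suffix array. The other components take a constant
number of passes.

\subsection{Building the compressed suffix array}
\label{sec:csa}
We build the structure of Grossi and Vitter~\cite{GV05}. For $s\geq1$, let
$T^{(s)}$ be the string of the $n_s=\lceil n/s\rceil$ symbols $T[js..js+s)$. Its
last symbol is unique, and its suffixes compare as the suffixes $T_{js}$ do. So
a pass enumerates its suffix array $\SA_s$: keep the multiples of $s$ and divide
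them by $s$. Let $\Psi_s(r)=\SA_s^{-1}[(\SA_s[r]+1)\bmod n_s]$.

Suffixes with the same first symbol are ordered by what follows it. Hence the
numbers
\[
y_r=T^{(s)}[\SA_s[r]]\cdot n_s+\Psi_s(r)<n_s\sigma^s
\]
increase with $r$. For $s\leq k$ their Elias-Fano code takes $O(n\log\sigma)$
bits, and we fill it by counting sort, with $\sigma^s=O(n/k)$ counters. Initially
$C[c]$ is the number of symbols of $T^{(s)}$ smaller than $c$. When the pass
yields $\SA_s[r']=j$, we let $c=T^{(s)}[(j-1)\bmod n_s]$, write
$y_{C[c]}=c\,n_s+r'$ and increment $C[c]$. The case $s=1$ gives $\Psi(r)$ and
$T[\SA[r]]$ in constant time.

Let $g=\lceil\log^\epsilon n\rceil$ and let $h\geq1$ be the least integer with
$g^h\geq k$. Then $h\leq\lceil1/\epsilon\rceil$. For each
$s=1,g,\ldots,g^{h-1}$ we build $\Psi_s$ and a bitvector that marks the ranks $r$
for which $g$ divides $\SA_s[r]$. The marked entries, divided by $g$, form
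$\SA_{sg}$. We store $\SA_{g^h}$ and its inverse explicitly, in $O(n/k)$ words.

To compute $\SA_s[r]$, apply $\Psi_s$ until a marked rank is reached, which takes
$d<g$ steps. If $r'$ marks precede that rank, the answer is
$(g\cdot\SA_{sg}[r']-d)\bmod n_s$. To compute $\SA_s^{-1}[j]$, select the mark
number $\SA_{sg}^{-1}[\lfloor j/g\rfloor]$, counting from zero, and apply
$\Psi_s$ to it $j\bmod g$ times. Both recursions take
$O(gh)=O(\log^\epsilon n)$ time.

\begin{lemma}
\label{lem:csa}
We can build the \textsc{CSA} in deterministic $O(n)$ time using
$O(n\log\sigma)$ bits.
\end{lemma}

\subsection{Building the permuted lcp array and the topology}
The values $2i+\PLCP[i]=i+f(i)$ are strictly increasing and below $2n$. In one
pass we set bit $2\,\SA[r]+\LCP[r]$ of a bitvector, for every $r$. One select
then returns $\PLCP[i]$. This is Sadakane's encoding~\cite{Sa07}.

Let $o_r$ and $c_r$ be the numbers of internal nodes whose first and last leaf,
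respectively, is $r$. As observed in~\cite{Be14}, the balanced parentheses of the
tree consist, for $r=0,\ldots,n-1$, of $o_r+1$ opening parentheses followed by
$c_r+1$ closing ones.

We compute the $c_r$ in an increasing pass with the stack method
of~\cite{KLAAP01,HS02}. At leaf $r$, the stack holds the string depths of the
internal ancestors of $r$ that do not have $r$ below their first child, with the
deepest on top. It is empty at leaf $0$. The internal nodes whose last leaf is
$r$ are the ancestors of $r$ strictly below $\lca(r,r+1)$. They are all on the
stack, and they are its entries greater than $\LCP[r+1]$. We pop and count them.
Then we push $\LCP[r+1]$ unless it is already on top, which establishes the
invariant for $r+1$. At the last leaf we pop everything.

The stack is strictly increasing and its values are below $n$. We keep its top
explicitly, and the differences between consecutive entries in Elias $\gamma$
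code~\cite{El75}. A difference $d\geq1$ takes $O(d)$ bits and is pushed or popped
in constant time, so the stack takes $O(n)$ bits. We record the $c_r$ in unary,
also in $O(n)$ bits. A decreasing pass gives the $o_r$ symmetrically. We then
write the parentheses and build the structure of~\cite{NS14}.

\begin{lemma}
\label{lem:tree}
We can build $O(n)$-bit representations of $\PLCP$ and of the suffix tree
topology, with constant time access and navigation, in deterministic $O(n)$ time
using $O(n\log\sigma)$ bits.
\end{lemma}

\subsection{Completing the constructions}
For the FM-index it remains to support rank on $\BWT$. The numbers $y_r$ for
$s=1$ are exactly the numbers $\BWT[r']\cdot n+r'$. So the number of occurrences
of $c$ in $\BWT[0..r)$ is the number of them in $[cn..cn+r)$. The dictionary of
appendix~\ref{app:dict} finds it in $O(\log\log\sigma)$ time. Together with
Lemma~\ref{lem:csa} this gives our first main theorem.

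\begin{theorem}
\label{thm:csa}
Given a string of length $n$ over an alphabet of size $\sigma\leq n$, we can use
$O(n\log\sigma)$ bits to build its \textsc{bwt} and its compressed suffix array
in deterministic $O(n)$ time, and its FM-index in expected $O(n)$ time.
\end{theorem}

Lemmas~\ref{lem:csa} and~\ref{lem:tree} give the three components of the
\textsc{CST}, and two more operations follow as in~\cite{Sa07}. The string depth
of leaf $r$ is $n-\SA[r]$. That of an internal node is $\PLCP[\SA[r]]$, where $r$
is the leftmost leaf of its second child. If $v$ is neither the root nor leaf
$0$, and its extreme leaves are $l$ and $r$, then
$\slink(v)=\lca(\Psi(l),\Psi(r))$. The suffix link of leaf $0$ is the root.
Appendix~\ref{app:ops} adds the child, Weiner link and string level ancestor
operations, which proves the second main theorem.

\begin{theorem}
\label{thm:cst}
Given a string of length $n$ over an alphabet of size $\sigma\leq n$, we can
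build its compressed suffix tree in expected $O(n)$ time using $O(n\log\sigma)$
bits. The tree occupies $O(n\log\sigma)$ bits. It supports navigation, suffix
links, Weiner links and the child operation in constant time, and string depth
and string level ancestor queries in $O(\log^\epsilon n)$ time. Its three
components are built deterministically.
\end{theorem}

As in~\cite{Sa07}, the text position of a leaf or an arbitrary character of a
label costs $O(1)$ queries to the \textsc{CSA}. The appendices of~\cite{Be14}
also treat a bidirectional index and FM-indices of $n\log\sigma(1+o(1))$ bits.
Our proof does not need these variants and we do not revisit them.

\section{Applications}
\label{sec:app}
By Theorem~\ref{thm:enum}, an algorithm that only scans $\SA$, $\LCP$ and $\BWT$
no longer has to store them, and loses only $O(n)$ time. For example, the length
of the longest repeat is the maximum of $\LCP$. The number of distinct factors of
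length $\ell$ without the sentinel is the number of ranks $r$ with $\LCP[r]<\ell$
and $\SA[r]+\ell<n$. The maximal unique matches of two strings are found by one
scan of the three arrays of their concatenation~\cite{AKO04}. Such problems were
solved within the same bounds in~\cite{Be14,BCKM20}. Here they need no index at
all.

\appendix

\section{Building a compact dictionary}
\label{app:dict}
The following lemma uses the usual division into chunks, as in~\cite{GMR06}.

\begin{lemma}
\label{lem:dict}
Given $O(n)$ keys in increasing order from a universe of size $O(n\sigma)$, we
can build in expected $O(n)$ time and $O(n\log\sigma)$ bits a dictionary that
tests membership and ranks a key in constant time, and ranks an arbitrary value
in $O(\log\log\sigma)$ time.
\end{lemma}

Cut the universe into $O(n)$ chunks of $\sigma$ values, and write the number of
keys of each chunk in unary in a bitvector. Select then tells how many keys lie
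in a chunk and how many precede it. Inside a chunk, a key has only $\log\sigma$
bits. For a chunk with $t\geq1$ keys we build the search structure
of~\cite{FKS84,Wi83} in $\alpha t$ cells of $O(\log\sigma)$ bits, for a fixed
constant $\alpha$. Its address is thus $\alpha$ times the number of earlier keys.
The rank of a value is that number plus its rank in the chunk. The chunks are
built one at a time, with $O(\sigma)$ words of temporary space, which is
$O(n\log\sigma)$ bits. \hfill$\Box$

\section{Remaining suffix tree operations}
\label{app:ops}
Each structure below is built in expected $O(n)$ time and $O(n\log\sigma)$ bits.
We identify nodes with their preorder numbers, so that the root is node $0$ and
leaf $0$ is node $1$. Preorder is the lexicographic order of the strings
$\str(v)$.

\subsection{Child queries}
We have room for the first character $F[u]$ of the edge into every node $u$. In
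one pass, for each $r\geq1$, we find by level ancestor queries the two children
of $\lca(r-1,r)$ that lead to the leaves $r-1$ and $r$. Their characters are
$T[\SA[r-1]+\LCP[r]]$ and $T[\SA[r]+\LCP[r]]$. Every node except the root has an
adjacent sibling, so this fills $F$.

We then list the keys $\sigma v+F[u]$, for each node $v$ in preorder and each
child $u$ of $v$ from left to right, and apply Lemma~\ref{lem:dict}. Node $v$ has
a child by $c$ exactly when $\sigma v+c$ is a key. Subtracting from its rank the
rank of the key of the first child of $v$ tells which child it is. The query
takes constant time.

\subsection{Weiner links}
Following~\cite{BN14}, we store the set of all links and recover the target from
the rank of the link. There are fewer than $3n$ links. To see this, let
$\lambda(W)$ be the number of distinct characters that precede a factor $W$ in
$T$. It is the number of children of the reverse of $W$ in the trie of the
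reversed prefixes of $T$. This trie has at most $n$ leaves, so
$\sum_W\max(0,\lambda(W)-1)<n$. As the suffix tree has fewer than $2n$ nodes, we
get $\sum_v\lambda(\str(v))<3n$.

Let $u\geq2$ be a node with parent $u'$, and let $c$ be the first character of
$\str(u)$, which the \textsc{CSA} gives in constant time. The links into $u$ are
the pairs $(v,c)$ such that $c\,\str(v)$ is a prefix of $\str(u)$ longer than
$\str(u')$. These $v$ are the ancestors of $\slink(u)$ that lie strictly below
$\slink(u')$, or all the ancestors of $\slink(u)$ if $u'$ is the root. There is
at least one, namely $\slink(u)$. We list them from top to bottom by level
ancestor queries, for $u=2,3,\ldots$, in constant time each.

This lists the strings $c\,\str(v)$ in lexicographic order, so the keys $2nc+v$
come in increasing order. We apply Lemma~\ref{lem:dict} to them, and mark in a
bitvector the rank of the first key of each $u$. The link $(v,c)$ exists exactly
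when $2nc+v$ is a key. If there are $j$ marks up to and including its rank, its
target is node $j+1$. The query takes constant time.

\subsection{String level ancestors}
As in~\cite{Be14}, where the scheme is credited to Gagie, we combine a weighted
ancestor query on a sample with a short binary search. Let
$b=\lceil\log n\rceil$, and sample the leaves whose number is a multiple of $b$.
One pass gives the sampled suffixes in order. It also gives the longest common
prefix of each consecutive pair, as a minimum of $\LCP$ values. From these we
build their compacted trie, adding the leaves from left to right with the
rightmost path on a stack. This takes $O(n/b)$ time and words. We store at each
node its string depth and its extreme leaves, and preprocess the trie for
weighted ancestor queries.

Given $v$ and $d\leq|\str(v)|$, let $l$ be a leaf below $v$. Let $I$ be the
interval of leaves $r$ such that $\lca(l,r)$ has string depth at least $d$. The
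answer is the $\lca$ of the two ends of $I$, and membership in $I$ is tested with
one string depth query. We test the nearest sampled leaf on each side of $l$,
counting $l$ itself if it is sampled. If none of them is in $I$, both ends of $I$
are within distance $b$ of $l$. Otherwise a weighted ancestor query from one that
is in $I$ gives the first and the last sampled leaf of $I$, and the ends of $I$
are within distance $b$ of these. In both cases two binary searches finish with
$O(\log\log n)$ string depth queries. If the \textsc{CSA} is built with
$\epsilon/2$ in place of $\epsilon$, the query takes $O(\log^\epsilon n)$ time.
This completes the proof of Theorem~\ref{thm:cst}.

\end{document}
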